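\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ul}{\underline{u}}
\newcommand{\Oe}{\Omega_{\epsilon}}
\newcommand{\Ge}{\Gamma_{\epsilon}}
\newcommand{\cOe}{\overline{\Omega_{\epsilon}}}

\title[Hypersurfaces of Prescribed Curvature]{A Short Existence Proof for
Hypersurfaces with Prescribed Curvature and Asymptotic Boundary in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sui and Sun that an asymptotic
subsolution yields a complete locally Lipschitz graph of prescribed Weingarten
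curvature in hyperbolic space. Their compatibility conditions are not needed,
and their convexity assumption is weakened to mean convexity.
\end{abstract}

\maketitle

\section{Introduction}

We consider an asymptotic Plateau problem in the half space model
\[ \mathbb{H}^{n+1}=\mathbb{R}^n\times(0,\infty),\qquad
ds^2=x_{n+1}^{-2}\big(|dx|^2+dx_{n+1}^2\big),\qquad n\ge2. \]
The data are a bounded domain $\Omega\subset\mathbb{R}^n$ with smooth boundary
$\Gamma$, an integer $1\le k\le n$, and a function
$0<\psi\in C^\infty(\mathbb{H}^{n+1})$. The unknown is a positive function $u$ with
\begin{equation}\label{plateau}
f(\kappa[u])=\psi(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma.
\end{equation}
Here $\kappa[u]$ lists the hyperbolic principal curvatures of the graph of $u$
for the upward normal, and $f=\sigma_k^{1/k}$, where $\sigma_k$ is the $k$th
elementary symmetric function. We call $u$ admissible if $\kappa[u]$ lies in the
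G\aa rding cone $\cK_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

The equation is singular where $u=0$, so one first solves it with a small
positive boundary value. For constant $\psi$ this program was developed by Guan,
Spruck, Szapiel and Xiao \cite{GSS09,GS10,GSX14}; see \cite{MY,Wang} for recent
progress. For variable $\psi$, Sui \cite{Sui} proposed to work on the superlevel
sets of a subsolution, and treated locally convex graphs. Sui and Sun \cite{SS}
then obtained locally Lipschitz solutions for every $k$. Their approximating
solutions are also the starting point of the smoothness results in
\cite{SS2,JJ}. Our purpose is to give a simpler proof of the theorems of \cite{SS}.

As in \cite{SS}, we assume throughout that there is a positive admissible function
$\ul\in C^4(\Omega)\cap C^0(\overline\Omega)$ with
\[ f(\kappa[\ul])\ge\psi(x,\ul)\ \text{ in }\Omega,\qquad \ul=0\ \text{ on }\Gamma, \]
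and that $D\ul\ne0$ on $\Ge=\{\ul=\epsilon\}$ for all small $\epsilon>0$. Thus
$\Oe=\{\ul>\epsilon\}$ has the $C^4$ boundary $\Ge$. The approximating problem is
\begin{equation}\label{approx}
f(\kappa[u])=\psi(x,u)\ \text{ in }\Oe,\qquad u=\epsilon\ \text{ on }\Ge.
\end{equation}

\begin{thm}\label{T1}
If $k<n$, suppose that
\begin{equation}\label{mono}
\psi_u-\frac{\psi}{u}\ge0
\end{equation}
and that, for all small $\epsilon$, $\Ge$ has nonnegative mean curvature with
respect to the interior normal. If $k=n$, make no further assumption. Then for
all small $\epsilon$, problem \eqref{approx} has an admissible solution
$u^\epsilon\ge\ul$ in $C^\infty(\Oe)\cap C^{3,\alpha}(\cOe)$, $0<\alpha<1$. It
belongs to $C^\infty(\cOe)$ if $\Ge$ is smooth, and it is the only admissible
solution if \eqref{mono} holds.
\end{thm}

\begin{thm}\label{T2}
In the setting of Theorem \ref{T1}, there are $\epsilon_j\searrow0$ such that
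$u^{\epsilon_j}$ converges locally uniformly to a function
$u\in C^{0,1}_{loc}(\Omega)\cap C^0(\overline\Omega)$ with $u\ge\ul$ in $\Omega$
and $u=0$ on $\Gamma$. This function is a viscosity solution of \eqref{plateau}.
If $k=1$ or $k=n=2$, it is a smooth admissible solution in $\Omega$.
\end{thm}

\begin{rem}
These statements contain the two main theorems of \cite{SS}. For $k<n$, that paper
assumes \eqref{mono}, certain compatibility conditions, and that the eigenvalues
of $-D^2\ul$ lie in $\cK_{k+1}$ near $\Gamma$. Since $\cK_{k+1}\subset\cK_2$, the
last condition makes the trace of $-D^2\ul$ on each tangent plane of $\Ge$
positive, and this trace is $|D\ul|$ times the mean curvature of $\Ge$.
Smoothness of $u^\epsilon$ up to the boundary is stated in \cite{SS} without a
proviso on $\Ge$. The proviso is necessary, because $\Ge$ is a level set of
$u^\epsilon$ on which $|Du^\epsilon|\ge|D\ul|>0$.
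\end{rem}

The hardest part of \cite{SS} is the second order boundary estimate. It adapts
the method of Ivochkina, Lin and Trudinger \cite{Iv,ILT}, and involves nested
cases, a special inequality for $\sigma_{k+1}$, and a barrier for which $\Ge$
must be $k$-convex. We use the height $u-\epsilon$ as the barrier instead. When
applied to the height, the troublesome first order term of the linearized
operator has a good sign in every direction of positive curvature. This
observation is due to Guan and Spruck \cite[Section 5]{GS10}, and their argument
is the closest precedent for ours. They have $\psi=\sigma$ constant, and they need
the sharp bound $\sqrt{1+|Du|^2}\le1/\sigma$ to make their barrier a
supersolution. No such bound is available here. What we add is that a small
correction makes the height a strict supersolution for every $\psi$ and every
boundary, and that the resulting loss of sign is harmless once we take a
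logarithm. This gives a single lemma, Lemma \ref{key}, which serves for both the
mixed and the double normal derivatives.

The remaining steps are shortened with known tools. We compute with one operator
on the Euclidean graph. One application of Korevaar's method \cite{Kor} gives
the global and the interior gradient bounds together; compare the separate
computations in \cite{SS}, and \cite{SS3}. One comparison with the distance
function gives the boundary gradient bound and the continuity of $u$ at $\Gamma$.
The continuity method, followed for $k=n$ by a monotone iteration as in
\cite{GSS09}, replaces degree theory. No lemma of \cite{SS} or \cite{Sui} is
used. Besides standard facts on $\sigma_k$ and standard elliptic theory, we quote
only Heinz's interior estimate, and only for the clause $k=n=2$.

Sections 2--4 contain the a priori estimates, and Section 5 proves Theorem
\ref{T1}. Theorem \ref{T2} is proved in Sections 6 and 7.

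\section{$C^1$ estimate}

We give the graph $\Sigma$ of $u$ its \emph{Euclidean} metric
$g=I+Du\otimes Du$, and write
\[ X=(x,u),\quad e=\partial_{n+1},\quad w=\sqrt{1+|Du|^2},\quad
\nu=\frac{(-Du,1)}{w},\quad \theta=\nu\cdot e=\frac1w. \]
Coordinate derivatives are denoted by $D$ and $\partial_s$. Covariant derivatives
on $\Sigma$ are denoted by $\nabla$, and $h_i=\nabla_ih$ for a function $h$. They
refer to an orthonormal frame $\tau_1,\dots,\tau_n$ which, at the point
considered, diagonalizes the Euclidean second fundamental form $b$, with
eigenvalues $\lambda_i$. Thus
\[ \nabla_{ij}X=b_{ij}\nu,\qquad \nabla_i\nu=-\lambda_i\tau_i,\qquad
\nabla u=e-\theta\nu,\qquad \theta_i=-\lambda_iu_i. \]
The hyperbolic principal curvatures are $\kappa_i=u\lambda_i+\theta$. Hence
$\mu_i=\kappa_i/u$ are the eigenvalues, with respect to $g$, of
\begin{equation}\label{A}
A[u]=b+\frac\theta u\,g=\theta\Big(D^2u+\frac gu\Big)
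=\frac{\theta}{2u}\,D^2\big(u^2+|x|^2\big).
\end{equation}
Put $G[u]=F(A)=f(\mu)$. Then \eqref{approx} is the case $\varphi=\psi/u$ of
\begin{equation}\label{eq}
G[u]=\varphi(x,u)\ \text{ in }\Oe,\qquad u=\epsilon\ \text{ on }\Ge,
\end{equation}
and \eqref{mono} says that $\varphi_u\ge0$.

A symmetric matrix is said to lie in a cone if its eigenvalues do. Let
$F^{ij}$ and $F^{ij,rs}$ be the derivatives of $F$ at $A$, and set
\[ f_i=\frac{\partial f}{\partial\mu_i},\qquad \cF=\sum f_i,\qquad
Q=\sum f_i\lambda_i^2. \]
We recall the following facts; see \cite{CNS3} for (F1)--(F3) and
\cite{And,Ger} for (F4).
\begin{enumerate}
\item[(F1)] On the convex cone $\cK_k$, $F$ is concave and homogeneous of degree
one, $f_i>0$, and $F$ vanishes on $\partial\cK_k$. So $\sum f_i\mu_i=F(A)$, and
$F^{ij}P_{ij}\ge F(P)$ for $P\in\cK_k$. In particular $\cF\ge1$.
\item[(F2)] If $A\in\cK_k$ and $k\ge2$, its principal $(n-1)\times(n-1)$
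submatrices lie in $\cK'_{k-1}$, the G\aa rding cone of order $k-1$ in
$\mathbb{R}^{n-1}$.
\item[(F3)] If $\mu_i\le0$, then $f_i\ge\cF/n$. Indeed
$\partial_i\sigma_k\ge\sigma_{k-1}$ in this case, while
$\sum_j\partial_j\sigma_k=(n-k+1)\sigma_{k-1}$.
\item[(F4)] For symmetric $P$,
$-F^{ij,rs}P_{ij}P_{rs}\ge\sum_{\mu_i\ne\mu_j}\frac{f_i-f_j}{\mu_j-\mu_i}P_{ij}^2$,
and each term of the sum is nonnegative.
\end{enumerate}

In Sections 2--4, $\epsilon\le1$ is small, $0<\varphi\in C^3(\cOe\times(0,\infty))$,
and $u\in C^4(\Oe)\cap C^2(\cOe)$ is an admissible solution of \eqref{eq} with
$u\ge\ul$. If $k<n$, we also assume that $\varphi_u\ge0$ and that $\Ge$ has
nonnegative mean curvature.

\subsection{$C^0$ estimate}
Let $\overline\Omega\subset B_R(0)$. Since $A$ has positive trace, \eqref{A}
shows that $u^2+|x|^2$ has no interior maximum. Therefore
\[ \epsilon\le\ul\le u\le C_0:=\sqrt{1+R^2}. \]
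Norms of $\varphi$ will be taken on $\cOe\times[\epsilon,C_0]$. A constant is
\emph{controlled} if it depends only on $n,k,R,\epsilon,\ul$, $\inf\varphi$ and
$\|\varphi\|_{C^1}$. Unless stated otherwise, the positive constants $c$, $C$ and
those implied by $O(\cdot)$ are controlled.

\subsection{Boundary gradient estimate}
Let $d$ be the distance to $\Ge$.

\begin{lemma}\label{height}
There is $L=L(n,R)$ such that $u^{n+2}\le\epsilon^{n+2}+Ld$ in $\Oe$. If $k=n$,
then also $u|Du|\le L$ in $\Oe$.
\end{lemma}

\begin{proof}
Let $k=n$. Extend $u$ by $\epsilon$ outside $\Oe$, and put $v=u^2+|x|^2$. By
\eqref{A}, $v$ is locally convex in $\Oe$. Also $v\ge\epsilon^2+|x|^2$, with
equality outside $\Oe$. So $v$ is continuous and has a local supporting plane at
every point, which makes it convex on $\mathbb{R}^n$. As $0\le v\le C_0^2+4R^2$ in
$B_{2R}$, the Lipschitz constant of $u^2$ in $B_R$ is bounded in terms of $R$.
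Both claims follow.

Let $k<n$, $V=u^{n+2}$ and $L=(n+2)\sqrt n\,C_0^{n+1}$. If the claim fails, the
maximum of $V(x)-L|x-y|$ on $\cOe\times\Ge$ is attained at some $(x_0,y_0)$ with
$x_0\in\Oe$. Then $y_0$ is a nearest boundary point to $x_0$, and we may take
$x_0-y_0$ along $\partial_n$, the interior normal at $y_0$. Varying $x$ alone
gives $DV=L\partial_n$ and $\partial_{nn}V\le0$ at $x_0$. Near $y_0$, write the
points of $\Ge$ as $y_0+(y',\omega(y'))$. Moving $x$ and $y$ together shows that
$V(x_0+(y',\omega(y')))$ is maximal at $y'=0$, so
$\sum_{s<n}\partial_{ss}V\le-L\Delta\omega(0)\le0$. In terms of $u$, at $x_0$,
\[ |Du|^2\ge n,\qquad \sum_{s<n}\partial_{ss}u\le0,\qquad
u\,\partial_{nn}u\le-(n+1)|Du|^2. \]
This contradicts admissibility, because
\[ w\sum\kappa_i=n+u\sum_{s<n}\partial_{ss}u+\frac{u\,\partial_{nn}u}{w^2}
\le n-(n+1)\frac{|Du|^2}{1+|Du|^2}\le0. \qedhere \]
\end{proof}

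Powers of $d$ are familiar barriers for minimal graphs in $\mathbb{H}^{n+1}$;
compare \cite{HSW}. Since $u\ge\epsilon$, the lemma gives $|Du|\le C$ on $\Ge$.

\subsection{Global gradient estimate}
All later computations use the elliptic operator
\[ \cL h=F^{ij}\nabla_{ij}h-\frac{\cF}{u}\,\nabla u\cdot\nabla h. \]

\begin{lemma}
We have
\begin{equation}\label{id}
\cL X=\varphi\,\nu-\frac{\cF}{u}\,e,\qquad
\cL\nu=-Q\nu-\nabla\varphi-\frac{\theta\cF}{u^2}\,\nabla u.
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from $\nabla u=e-\theta\nu$ and
\begin{equation}\label{euler}
\sum f_i\lambda_i=\varphi-\theta\cF/u.
\end{equation}
For the second, the Codazzi equation gives
$F^{ij}\nabla_{ij}\nu=-Q\nu-\sum_l(F^{ij}\nabla_lb_{ij})\tau_l$. Differentiating
\eqref{eq} gives
$F^{ij}\nabla_lb_{ij}=\varphi_l+\cF(\lambda_lu_l/u+\theta u_l/u^2)$. The terms
containing $\lambda_lu_l$ cancel against the first order part of $\cL$.
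\end{proof}

In particular $\cL u=\varphi\theta-\cF/u$, and $|\cL h|\le C\|h\|_{C^2}\cF$ when
$h$ is a function of $x$ alone. The next lemma is Korevaar's argument \cite{Kor}
in our setting.

\begin{lemma}\label{grad}
Assume $\varphi_u\ge0$. Let $U\subset\Oe$ be open, $x_0\in\Omega$, $N\ge0$, and
$\eta=u-N|x-x_0|^2$. There are $m$ and $C$, depending only on $n$, $R$, $N$,
$\inf_U\ul$ and the $C^1$ norm of $\varphi$ on $U\times[\inf_U\ul,C_0]$, such that
$w\le C$ at each local maximum of $\eta^mw$ in $U\cap\{\eta>0\}$.
\end{lemma}

\begin{proof}
In this proof constants depend only on the listed quantities. Since
$\nabla\varphi\cdot e=\varphi_u-\theta\,\partial_\nu\varphi\ge-C\theta$, identity
\eqref{id} gives $\cL\theta\le C\theta$. So at a local maximum of $\eta^m/\theta$,
\begin{equation}\label{gmax}
\frac{m\eta_i}{\eta}=-\frac{\lambda_iu_i}{\theta},\qquad
\frac{\cL(\eta^m)}{\eta^m}\le\frac{\cL\theta}{\theta}\le C.
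\end{equation}
From $\nabla u=e-\theta\nu$ we get $\nabla\eta\cdot\nabla u\ge1-C_1\theta$.
Suppose that $\theta\le1/(2C_1)$. Then $\eta_iu_i\ge1/(2n)$ for some $i$. As
$|u_i|\le1$, both $|\eta_i|$ and $\eta_i/u_i$ are at least $1/(2n)$. If $m\ge2n$,
then \eqref{gmax} gives $\lambda_i\le-\theta/\eta\le-\theta/u$, that is,
$\mu_i\le0$. By (F3), $\sum f_j\eta_j^2\ge\cF/(4n^3)$. Since $\cL\eta\ge-C\cF$,
\[ \frac{\cL(\eta^m)}{\eta^m}\ge\frac{m\cF}{\eta^2}\Big(\frac{m-1}{4n^3}-C\eta\Big). \]
For large $m$ this contradicts \eqref{gmax}, because $\eta\le C_0$ and $\cF\ge1$.
\end{proof}

For $k<n$, apply this with $U=\Oe$ and $N=0$ at a maximum point of $u^mw$.
Together with Lemma \ref{height}, we obtain for all $k$
\[ |Du|\le C\quad\text{in }\cOe. \]

\section{Global curvature estimate}

The test function below is of the type used in \cite{CNS5,JL,SS}. We keep track
of $\|\varphi\|_{C^2}$ for use in Section 5.

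\begin{prop}\label{global}
We have
$\sup_{\Oe}|D^2u|\le C\big(1+\|\varphi\|_{C^2}^{1/2}+\sup_{\Ge}|D^2u|\big)$.
\end{prop}

\begin{proof}
Since $\sum\lambda_i\ge-C$, it suffices to bound the largest curvature
$\lambda_1$ from above. Choose a controlled $a>0$ with $\theta\ge2a$, and let
$N\ge1$. We may assume that $\lambda_1e^{-Nu}/(\theta-a)$ is maximal at an
interior point where $\lambda_1\ge1$. There $|\lambda_i|\le C\lambda_1$. Extend the
frame by radial parallel transport. Then $W=\log b_{11}-\log(\theta-a)-Nu$ has a
local maximum at this point, so
\[ y_i:=\frac{\nabla_ib_{11}}{\lambda_1}=z_i+Nu_i,\qquad
\text{where }\ z_i:=\frac{\theta_i}{\theta-a}=O(\lambda_1). \]
Differentiate \eqref{eq} twice along $\tau_1$, and use \eqref{euler} together with
\begin{gather*}
\nabla_{ii}b_{11}=\nabla_{11}b_{ii}+\lambda_1^2\lambda_i-\lambda_1\lambda_i^2,\\
\nabla_{11}(\theta/u)=-\big(\nabla u\cdot\nabla b_{11}+\theta\lambda_1^2\big)/u
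+O(\lambda_1).
\end{gather*}
The terms $\theta\cF\lambda_1^2/u$ cancel, and we find
\[ \cL b_{11}=-F^{ij,rs}\nabla_1A_{ij}\nabla_1A_{rs}+\nabla_{11}\varphi
+\varphi\lambda_1^2-\lambda_1Q+O(\lambda_1\cF). \]

Let $J=\{i: f_i\ge3f_1,\ \lambda_i\ge-\lambda_1/3\}$. For $i\in J$ we have
$\nabla_1A_{1i}=\lambda_1y_i$ and $2(f_i-f_1)/(\lambda_1-\lambda_i)\ge f_i/\lambda_1$.
By (F4), the first term on the right is at least $\lambda_1\sum_Jf_iy_i^2$. Next,
$\nabla_{11}\varphi\ge-C\|\varphi\|_{C^2}-C\lambda_1$, and \eqref{id} gives
$-\cL\theta/(\theta-a)\ge(1+a)Q-C\cF$. Therefore
\[ 0\ge\cL W\ge\varphi\lambda_1-\frac{C\|\varphi\|_{C^2}}{\lambda_1}-CN+aQ
+\Big(\frac{N}{C_0}-C\Big)\cF+\sum_{i\notin J}f_i(z_i^2-y_i^2), \]
with $C$ independent of $N$. Fix $N$ so that the coefficient of $\cF$ is
nonnegative. For $i\notin J$, the definition of $J$ gives $f_i\lambda_1^2\le9Q$,
while $z_i^2-y_i^2\ge-C\lambda_1$. So the last sum is at least $-CQ/\lambda_1$,
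and $aQ$ absorbs it unless $\lambda_1\le C$. What remains yields
$\lambda_1^2\le C(1+\|\varphi\|_{C^2})$.
\end{proof}

\section{Second order boundary estimate}

\begin{prop}\label{bdry}
We have $|D^2u|\le C$ on $\Ge$.
\end{prop}

Place the origin at a point of $\Ge$, with $\partial_n$ the interior normal
there. A prime on a vector of $\mathbb{R}^n$ denotes its first $n-1$ components.

\subsection{Barrier construction}
Put $\rho=\ul-\epsilon$, so that $0\le\rho\le u-\epsilon$, and define
\[ B=u-\epsilon+\beta,\qquad \beta=\delta|x|^2-N\rho^2,\qquad
U=\{x\in\Oe:\rho<t\}. \]
The term $-N\rho^2$ is borrowed from Guan's barrier \cite{Guan}. Let
$c_0=1/(4C_0)$.

\begin{lemma}\label{barrier}
There are controlled $\delta,N,t>0$ such that, in $U$,
\[ B\ge\frac\rho2+\delta|x|^2,\qquad |\nabla\beta|^2\le CB,\qquad
\cL B\le-2c_0\cF. \]
\end{lemma}

\begin{proof}
For small $t$ we have $|\nabla\rho|\ge\theta|D\rho|\ge c$ in $U$. By \eqref{id},
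\[ \cL B\le\varphi-4c_0\cF-2N\sum f_i\rho_i^2+C(\delta+Nt)\cF, \]
with $C$ independent of $\delta,N,t$. By (F1), for large $N$,
\[ c_0\cF+2N\sum f_i\rho_i^2\ge F\big(c_0I+2N\nabla\rho\otimes\nabla\rho\big)
\ge\big(2Nc^2c_0^{k-1}\big)^{1/k}\ge\varphi. \]
Fix such an $N$, then take $\delta,t$ so small that $C(\delta+Nt)\le c_0$ and
$Nt\le1/2$. The first and third claims follow, and then
$|\nabla\beta|^2\le C(|x|^2+\rho^2)\le CB$.
\end{proof}

\begin{lemma}\label{key}
Let $\xi$ be an affine vector field on $\mathbb{R}^n$ with controlled
coefficients. Suppose that $\xi\cdot Du\le(\xi\cdot Du)(0)+C|x|^2$ on $\Ge$, in a
neighborhood of $0$ of controlled size. Then $\partial_n(\xi\cdot Du)(0)\le C$.
\end{lemma}

\begin{proof}
Write $p=Du$. Following Ivochkina \cite{Iv}, let
\[ \Psi=\xi\cdot p-(\xi\cdot p)(0)+\tfrac12|p'|^2. \]
It is bounded in $\Oe$. Since $|p'|\le C|x|$ on $\Ge$, we have $\Psi\le C|x|^2$ on
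all of $\Ge$.

\emph{Step 1: a differential inequality for $\Psi$.} Define
\[ \hL h=\cL h-\frac2\theta\sum f_i\lambda_iu_ih_i,\qquad\text{so that}\quad
\hL\Big(\frac h\theta\Big)=\frac{\theta\cL h-h\cL\theta}{\theta^2}. \]
The components of $p$ are $-\nu^s/\theta$, and $\cL\nu=-Q\nu+O(\cF)$. Hence
$\hL p=O(\cF)$. Moreover $\nabla_ip=\lambda_i\zeta(\tau_i)$, where
$\zeta(\tau)=(\bar\tau+\tau^{n+1}p)/\theta$ for a tangent vector
$\tau=(\bar\tau,\tau^{n+1})$. Thus
\[ \hL\Psi\ge\sum f_i\lambda_i^2|\zeta(\tau_i)'|^2-C\sum f_i|\lambda_i|-C\cF. \]
The linear map $\zeta$ satisfies $\zeta(\tau)\cdot\bar\tau=|\tau|^2/\theta$, so
$|\zeta(\tau)|\ge|\tau|$. At a given point, let $r$ be an index minimizing
$|\zeta(\tau_r)'|$, and put $Q_r=\sum_{i\ne r}f_i\lambda_i^2$. If $i\ne r$, the
last component of $\zeta(\tau)$ vanishes for some unit vector $\tau$ in the span
of $\tau_i$ and $\tau_r$. Hence
$1\le|\zeta(\tau_i)'|^2+|\zeta(\tau_r)'|^2\le2|\zeta(\tau_i)'|^2$. By
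\eqref{euler} and the Cauchy--Schwarz inequality,
\begin{equation}\label{abs}
\sum f_i|\lambda_i|\le2\sum_{i\ne r}f_i|\lambda_i|+C\cF\le2\sqrt{\cF Q_r}+C\cF.
\end{equation}
Consequently
\begin{equation}\label{Psi}
\hL\Psi\ge\tfrac14Q_r-C\cF.
\end{equation}
We also note, as in \cite[Section 1]{GS10}, that
\begin{equation}\label{neg}
f_r\lambda_r^2\le C(Q_r+\cF)\qquad\text{if }\lambda_r<0.
\end{equation}
Indeed, if $\mu_r>0$ then $|\lambda_r|\le\theta/u$. Otherwise (F3) gives
$f_r\lambda_r^2\le n(f_r\lambda_r)^2/\cF$, and \eqref{abs} applies.

\emph{Step 2: comparison with $B$.} We claim that
\[ W=K\Psi-\log(1+MB)\le0\quad\text{in }U \]
for suitable controlled $K$ and $M$. In this step $C$ does not depend on $K$ or
$M$. On $\partial U$ the claim holds once $M$ is large in terms of $K$, because
$B\ge\delta|x|^2$ on $\Ge$ and $B\ge t/2$ on $\{\rho=t\}$. Suppose that $W$ has a
positive maximum in $U$. At that point $m=M/(1+MB)$ satisfies
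\[ mB\le1,\qquad m\ge Me^{-K\sup\Psi}, \]
and
\[ 0\ge\hL W=K\hL\Psi-m\cL B+\sum T_i,\qquad
T_i=f_i\Big(m^2B_i^2+\frac2\theta\lambda_iu_i\,mB_i\Big). \]
Completing the square gives $T_i\ge-f_i\lambda_i^2/\theta^2$. So
$T_i\ge-C(Q_r+\cF)$ if $i\ne r$ and, by \eqref{neg}, also if $i=r$ and
$\lambda_r<0$. If $\lambda_r\ge0$, we use instead that $B$ is nearly the height:
\[ m\,u_rB_r=m\,u_r(u_r+\beta_r)\ge-\tfrac14m\beta_r^2\ge-CmB\ge-C. \]
Then $T_r\ge-Cf_r\lambda_r\ge-C(Q_r+\cF)$ by \eqref{abs}. With \eqref{Psi} and
Lemma \ref{barrier} we arrive at
\[ 0\ge\Big(\frac K4-C\Big)Q_r+\big(2c_0m-C(K+1)\big)\cF. \]
This is false if we take first $K$ and then $M$ large, which proves the claim.

Since $W(0)=0$, we get $K\partial_n\Psi(0)\le M\partial_nu(0)$. Finally
$\partial_n\Psi(0)=\partial_n(\xi\cdot Du)(0)$, because $p'(0)=0$.
\end{proof}

\subsection{Tangential and tangential-normal derivatives}
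Let $S$ be the shape operator of $\Ge$ for the interior normal, and let $s=|Du|$
on $\Ge$. Near $0$, $\Ge$ is a graph $x_n=\omega(x')$ with
$D\omega=S(0)x'+O(|x'|^2)$. Differentiating $u(x',\omega(x'))=\epsilon$ gives
$\partial_{\alpha\gamma}u(0)=-s(0)S_{\alpha\gamma}(0)$ for $\alpha,\gamma<n$. It
also shows that the fields
\[ \xi=\pm\big(\partial_\alpha+(S(0)x')_\alpha\,\partial_n\big) \]
satisfy $\xi\cdot Du=O(|x|^2)$ on $\Ge$. By Lemma \ref{key},
$|\partial_{\alpha n}u(0)|\le C$.

\subsection{Double normal derivative}
In the frame $\partial_1,\dots,\partial_{n-1},\theta(\partial_n+se)$ at $0$, all
entries of $A$ except $A_{nn}=\theta/\epsilon+\theta^3\partial_{nn}u$ are now
bounded, and the tangential block is $A'=\theta(\epsilon^{-1}I-sS)$. Also
\[ A_{nn}\ge-\operatorname{tr}A',\qquad
\varphi^k=\sigma_k(A)=A_{nn}\,\sigma_{k-1}(A')+O(1). \]
So it remains to prove that $\sigma_{k-1}(A')\ge c$ on $\Ge$. This is trivial for
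$k=1$. For $k\ge2$ we use Trudinger's device \cite{Tr} of examining the worst
boundary point.

For a symmetric $(n-1)\times(n-1)$ matrix $P$, let
\[ \Lambda(P)=\inf\{z\in\mathbb{R}: zI-P\in\cK'_{k-1}\}. \]
This function is convex, positively homogeneous and orthogonally invariant, and
$|\Lambda(P)|\le\|P\|$. By (F2),
\[ \delta_0:=\epsilon^{-1}-\max_{\Ge}s\Lambda(S)>0. \]
On all of $\Ge$ the matrix $A'-\theta\delta_0I$ lies in the closure of
$\cK'_{k-1}$, so $\sigma_{k-1}(A')\ge(\theta\delta_0)^{k-1}$ by concavity. Thus we
only need $\delta_0\ge c$.

Put the origin at a maximum point of $s\Lambda(S)$. We may assume that
$\delta_0\le1/(2\epsilon)$, and then $\Lambda_0:=\Lambda(S(0))\ge c$. In a local
orthonormal frame of $\Ge$, the matrix $S$ is a $C^2$ function of $x'$. A
supporting linear function of $\Lambda$ at $S(0)$ therefore gives a controlled
vector $q$ with $\Lambda(S)\ge\Lambda_0+q\cdot x'-C|x|^2$. Since
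$\partial_nu=s+O(|x|^2)$ on $\Ge$, we have there, near $0$,
\[ (\Lambda_0+q\cdot x')\,\partial_nu\le s\Lambda(S)+C|x|^2
\le\Lambda_0\,\partial_nu(0)+C|x|^2. \]
Lemma \ref{key} with $\xi=(\Lambda_0+q\cdot x')\partial_n$ yields
$\partial_{nn}u(0)\le C$. So $A(0)$ is bounded. As $F(A(0))\ge\inf\varphi$, it
lies in a fixed compact subset of $\cK_k$, and hence $A(0)-cI\in\cK_k$. By (F2),
$A'(0)-cI\in\cK'_{k-1}$, which means that $\delta_0>c/\theta\ge c$. This completes
the proof of Proposition \ref{bdry}.

\section{The approximating Dirichlet problem}

Propositions \ref{global} and \ref{bdry} give
\begin{equation}\label{C2}
\|u\|_{C^2(\cOe)}\le C\big(1+\|\varphi\|_{C^2}^{1/2}\big).
\end{equation}
Such a bound confines $A[u]$ to a compact subset of $\cK_k$, so \eqref{eq} is
uniformly elliptic at $u$ and concave in $D^2u$. We use the standard regularity
theory for such equations in the following form \cite[Chapters 6 and 17]{GT}.
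An admissible solution in $C^{2,\alpha}(\cOe)$ belongs to
$C^{3,\alpha}(\cOe)\cap C^4(\Oe)$. It is smooth in $\Oe$ if $\varphi$ is smooth,
and up to the boundary if $\Ge$ is smooth as well. By the global Evans--Krylov
and Schauder estimates, its $C^{3,\alpha}(\cOe)$ norm is bounded in terms of
$\alpha$, $\|u\|_{C^2}$, $\|\varphi\|_{C^2}$ and controlled constants.

\subsection{Comparison principle}

\begin{lemma}\label{comp}
Let $\varphi_u\ge0$, and let $u,v\in C^2(\Oe)\cap C^0(\cOe)$ be positive and
admissible, with $G[u]=\varphi(x,u)$ and $G[v]\ge\varphi(x,v)$. If $v\le u$ on
$\Ge$, then $v\le u$ in $\Oe$.
\end{lemma}

\begin{proof}
At a positive maximum of $v-u$, the two graphs have the same $g$ and $\theta$,
and \eqref{A} gives $A[v]<A[u]$. Thus $\varphi(x,v)\le G[v]<G[u]=\varphi(x,u)$,
although $v>u$.
\end{proof}

\subsection{Existence}

\begin{prop}\label{exist}
Let $0<\varphi\in C^3(\cOe\times(0,\infty))$ satisfy $\varphi_u\ge0$ and
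$G[\ul]\ge\varphi(x,\ul)$. If $k<n$, let $\Ge$ have nonnegative mean curvature.
Then \eqref{eq} has a unique admissible solution $u\in C^{3,\alpha}(\cOe)$, and
$u\ge\ul$.
\end{prop}

\begin{proof}
The linearization of $G[u]-\varphi(x,u)$ at an admissible function has zeroth
order coefficient $-\theta\cF/u^2-\varphi_u<0$. It is therefore invertible from
$\{h\in C^{2,\alpha}(\cOe):h|_{\Ge}=0\}$ to $C^\alpha(\cOe)$. Choose a smooth
$\varphi^0(x)$ with $0<\varphi^0\le G[\ul]$, close to $G[\ul]$ in $C^\alpha$. By
the implicit function theorem at $\ul$, \eqref{eq} has an admissible solution with
right hand side $\varphi^0$.

Now let $\varphi^t=(1-t)\varphi^0+t\varphi$ for $0\le t\le1$. We have
$\varphi^t_u\ge0$ and $G[\ul]\ge\varphi^t(x,\ul)$, so by Lemma \ref{comp} an
admissible solution is unique and lies above $\ul$. The set of $t$ for which one
exists in $C^{2,\alpha}(\cOe)$ contains $0$. It is open by the implicit function
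theorem, and closed by \eqref{C2} and the regularity theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\varphi=\psi/u$. If \eqref{mono} holds, Proposition \ref{exist} and Lemma
\ref{comp} apply directly. It remains to treat $k=n$ without \eqref{mono}.

Choose $K>0$ so that $\varphi(x,z)e^{-Kz}$ is nonincreasing in
$z\in[\epsilon,C_0]$. Starting from $u^{(0)}=\ul$, let $u^{(j+1)}$ solve
\eqref{eq} with right hand side
\[ \varphi^{(j)}(x,z)=\varphi\big(x,u^{(j)}(x)\big)\,e^{K(z-u^{(j)}(x))}. \]
This function is $C^3$ and increasing in $z$. Since $\ul\le u^{(j)}\le C_0$, it
satisfies $\varphi^{(j)}(x,\ul)\le\varphi(x,\ul)\le G[\ul]$. So $u^{(j+1)}$ exists
by Proposition \ref{exist}, and $\ul\le u^{(j+1)}\le C_0$. If
$u^{(j)}\ge u^{(j-1)}$, then
\[ G[u^{(j)}]=\varphi^{(j-1)}(x,u^{(j)})\ge\varphi(x,u^{(j)})
=\varphi^{(j)}(x,u^{(j)}), \]
and Lemma \ref{comp} gives $u^{(j+1)}\ge u^{(j)}$. Thus the sequence is
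nondecreasing.

By Lemma \ref{height}, $|Du^{(j)}|\le L/\epsilon$ for $j\ge1$. Hence the
$\varphi^{(j)}$ are bounded in $C^1$ and bounded away from zero, uniformly in $j$.
Then \eqref{C2} gives
\[ \|u^{(j+1)}\|_{C^2}\le C\big(1+\|u^{(j)}\|_{C^2}^{1/2}\big) \]
with $C$ independent of $j$. So the sequence is bounded in $C^2$, and therefore in
$C^{3,\alpha}(\cOe)$. Its limit is an admissible solution of \eqref{approx} above
$\ul$, with the stated regularity.
\end{proof}

\section{Interior estimates}

\subsection{Interior gradient estimate}
We claim that $|Du^\epsilon|$ is bounded on each compact subset of $\Omega$,
uniformly for small $\epsilon$. For $k=n$, Lemma \ref{height} gives
$|Du^\epsilon|\le L/\ul$. For $k<n$, let $\overline{B_r(x_0)}\subset\Oe$, and apply
Lemma \ref{grad} with $U=B_r(x_0)$ and $N=C_0/r^2$. Since $\eta\le0$ on
$\partial U$ and $\eta(x_0)\ge\ul(x_0)$, the function $\eta^mw$ attains its maximum
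over $U\cap\{\eta>0\}$. Hence $\ul(x_0)^mw(x_0)\le CC_0^m$. Here $m$ and $C$ are
independent of $\epsilon$ and locally uniform in $x_0$, which proves the claim.

By the Arzel\`a--Ascoli theorem, some sequence $u^{\epsilon_j}$ with
$\epsilon_j\searrow0$ converges locally uniformly to a function
$u\in C^{0,1}_{loc}(\Omega)$. As $d\le\operatorname{dist}(\cdot,\Gamma)$ in $\Oe$,
Lemma \ref{height} gives
\[ \ul\le u\le\big(L\operatorname{dist}(\cdot,\Gamma)\big)^{1/(n+2)}. \]
So $u$ extends continuously to $\overline\Omega$, with $u=0$ on $\Gamma$.

\subsection{Smoothness when $k=1$ or $k=n=2$}
If $k=1$, the equation is the quasilinear equation
$g^{st}\partial_{st}u=(w\psi-n)/u$. By the gradient bound it is locally uniformly
elliptic, independently of $\epsilon$. The interior $C^{1,\alpha}$ estimate
\cite[Chapter 13]{GT} and Schauder theory then bound all derivatives of
$u^\epsilon$ locally.

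If $k=n=2$, then by \eqref{A} the locally convex function
$v=(u^\epsilon)^2+|x|^2$ satisfies
\[ \det D^2v=4\,\psi\big(x,\sqrt{v-|x|^2}\big)^2
\Big(1+\frac{|Dv-2x|^2}{4(v-|x|^2)}\Big)^2=:h(x,v,Dv). \]
Locally in $\Omega$, the point $(x,v,Dv)$ stays in a fixed compact set on which
$h$ is smooth and positive. We apply Heinz's estimate \cite{Heinz}, in the form
given in \cite[Theorem 3]{GQ}: for a convex $C^4$ solution of
$\det D^2v=h(x,v,Dv)$ on a closed disk of radius $r$, the Hessian on the concentric
disk of radius $r/2$ is bounded in terms of $r$, $\|v\|_{C^1}$, $\|h\|_{C^2}$ and
$\inf h>0$. The interior Evans--Krylov and Schauder estimates then bound all
higher derivatives.

In both cases the limit $u$ is a smooth admissible solution of \eqref{plateau}.

\section{Viscosity solutions}

It remains to verify the two viscosity inequalities, as defined in \cite{SS}. This
is the usual stability argument. Let a $C^2$ function $\phi$ touch $u$ from above
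at $x_0\in\Omega$. After adding $|x-x_0|^4$, we may assume that the contact is
strict. Then there are constants $c_j\to0$ such that $\phi+c_j$ touches
$u^{\epsilon_j}$ from above at points $x_j\to x_0$. By \eqref{A},
$A[\phi+c_j]\ge A[u^{\epsilon_j}]$ at $x_j$. In the limit, $\phi$ is admissible at
$x_0$ and $f(\kappa[\phi])\ge\psi(x_0,\phi)$ there.

If $\phi$ touches $u$ from below and is admissible at $x_0$, we argue in the same
way. Now $\phi+c_j$ is admissible at $x_j$ for large $j$, and the matrix
inequality is reversed. Hence $f(\kappa[\phi])\le\psi(x_0,\phi)$ at $x_0$. This
finishes the proof of Theorem \ref{T2}.

\begin{thebibliography}{99}

\bibitem{And} B. Andrews, \emph{Contraction of convex hypersurfaces in Euclidean
space}, Calc. Var. Partial Differential Equations 2 (1994), 151--171.

\bibitem{CNS3} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet
problem for nonlinear second order elliptic equations, III}, Acta Math. 155
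(1985), 261--301.

\bibitem{CNS5} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{Nonlinear
second-order elliptic equations V. The Dirichlet problem for Weingarten
hypersurfaces}, Comm. Pure Appl. Math. 41 (1988), 47--70.

\bibitem{Ger} C. Gerhardt, \emph{Closed Weingarten hypersurfaces in Riemannian
manifolds}, J. Differential Geom. 43 (1996), 612--641.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Guan} B. Guan, \emph{The Dirichlet problem for Monge--Amp\`ere equations
in non-convex domains and spacelike hypersurfaces of constant Gauss curvature},
Trans. Amer. Math. Soc. 350 (1998), 4955--4971.

\bibitem{GS10} B. Guan and J. Spruck, \emph{Hypersurfaces of constant curvature in
hyperbolic space II}, J. Eur. Math. Soc. 12 (2010), 797--817.

\bibitem{GSS09} B. Guan, J. Spruck and M. Szapiel, \emph{Hypersurfaces of constant
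curvature in hyperbolic space I}, J. Geom. Anal. 19 (2009), 772--795.

\bibitem{GSX14} B. Guan, J. Spruck and L. Xiao, \emph{Interior curvature estimates
and the asymptotic Plateau problem in hyperbolic space}, J. Differential Geom. 96
(2014), 201--222.

\bibitem{GQ} P. Guan and G. Qiu, \emph{Interior $C^2$ regularity of convex
solutions to prescribing scalar curvature equations}, Duke Math. J. 168 (2019),
1641--1663; arXiv:1711.00932.

\bibitem{HSW} Q. Han, W. Shen and Y. Wang, \emph{Optimal regularity of minimal
graphs in the hyperbolic space}, Calc. Var. Partial Differential Equations 55
(2016).

\bibitem{Heinz} E. Heinz, \emph{On elliptic Monge--Amp\`ere equations and Weyl's
embedding problem}, J. Analyse Math. 7 (1959), 1--52.

\bibitem{Iv} N. M. Ivochkina, \emph{Solution of the Dirichlet problem for
curvature equations of order $m$}, Math. USSR Sb. 67 (1990), 317--339.

\bibitem{ILT} N. M. Ivochkina, M. Lin and N. S. Trudinger, \emph{The Dirichlet
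problem for the prescribed curvature quotient equations with general boundary
values}, in: Geometric Analysis and the Calculus of Variations, International
Press, 1996, 125--141.

\bibitem{JJ} H. Jiao and Y. Jiao, \emph{The Pogorelov estimates for degenerate
curvature equations}, arXiv:2207.00863.

\bibitem{JL} Q. Jin and Y. Y. Li, \emph{Starshaped compact hypersurfaces with
prescribed $k$-th mean curvature in hyperbolic space}, Discrete Contin. Dyn. Syst.
15 (2006), 367--377.

\bibitem{Kor} N. J. Korevaar, \emph{A priori interior gradient bounds for
solutions to elliptic Weingarten equations}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 4 (1987), 405--421.

\bibitem{MY} X. Mei and J. Yan, \emph{The asymptotic Plateau problem for
hypersurfaces of constant $H_k$ curvature in hyperbolic space}, arXiv:2609.01104.

\bibitem{Sui} Z. Sui, \emph{Convex hypersurfaces with prescribed scalar curvature
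and asymptotic boundary in hyperbolic space}, arXiv:1812.09554.

\bibitem{SS} Z. Sui and W. Sun, \emph{Lipschitz continuous hypersurfaces with
prescribed curvature and asymptotic boundary in hyperbolic space},
arXiv:2010.03479.

\bibitem{SS2} Z. Sui and W. Sun, \emph{Smooth solutions to asymptotic Plateau type
problem in hyperbolic space}, arXiv:2104.09751.

\bibitem{SS3} Z. Sui and W. Sun, \emph{Interior gradient estimates for prescribed
curvature equations in hyperbolic space}, arXiv:2305.00494.

\bibitem{Tr} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian
equations}, Acta Math. 175 (1995), 151--164.

\bibitem{Wang} B. Wang, \emph{Hypersurfaces of constant higher order mean
curvature in hyperbolic space with prescribed asymptotic boundary at infinity},
arXiv:2609.01565.

\end{thebibliography}

\end{document}
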